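\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\nt{|\hspace{-0.7pt}|\hspace{-0.7pt}|}
\def\dd{\mathbf{d}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}

\begin{document}

\title{\bf A sharp stability condition for the free boundary problem in compressible elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for the local well-posedness in Sobolev spaces of the free boundary problem for a compressible inviscid neo-Hookean fluid. It reads $a+\kappa>0$, where $a$ is the Rayleigh-Taylor coefficient, $\kappa=+\infty$ at the boundary points where the columns of the deformation gradient span the tangent plane, and elsewhere $\kappa\geq0$ is computed from the commutators of the columns. Under this condition we prove local existence, uniqueness and stability for $H^m$ data, $m\geq4$, with no loss of derivatives in the pressure, velocity and deformation gradient. This answers two questions of Trakhinin, and shows that the nonlinear problem can be well-posed even though the non-collinearity condition and the Rayleigh-Taylor sign condition fail at the same point. If $a+\kappa\leq0$ at a single point, then arbitrarily close to the given data there are data for which no $H^m$ solution exists on any time interval.
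\end{abstract}

\section{Introduction}
\label{s1}

The density $\rho$, the velocity $v$ and the deformation gradient $F$ of a compressible isentropic inviscid neo-Hookean fluid satisfy
\begin{equation}\label{e1}
\left\{
\begin{array}{l}
\partial_t\rho+{\rm div}\,(\rho v)=0,\\[2pt]
\partial_t(\rho v)+{\rm div}\,(\rho v\otimes v)+\nabla p={\rm div}\,(\rho FF^{\top}),\\[2pt]
{\rm d}F/{\rm d}t=\nabla v\,F,
\end{array}\right.
\end{equation}
where ${\rm d}/{\rm d}t=\partial_t+v\cdot\nabla$. The columns $F_j$ of $F$ obey the constraints
\begin{equation}\label{e2}
{\rm div}\,(\rho F_j)=0.
\end{equation}
We assume that $p=p(\rho)$ is smooth with $p'>0$ on an open interval $I\subset(0,\infty)$, and that $p(\bar\rho)=0$ for some $\bar\rho\in I$. In terms of the enthalpy $h=\int_{\bar\rho}^{\rho}p'(r)r^{-1}{\rm d}r$ and $\beta(h)=1/p'(\rho)$, equations \eqref{e1}, \eqref{e2} give the symmetric hyperbolic system
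\begin{equation}\label{e3}
\beta\frac{{\rm d}h}{{\rm d}t}+{\rm div}\,v=0,\quad
\frac{{\rm d}v}{{\rm d}t}+\nabla h=\sum_j(F_j\cdot\nabla)F_j,\quad
\frac{{\rm d}F_j}{{\rm d}t}=(F_j\cdot\nabla)v.
\end{equation}
The fluid fills a domain $\Omega(t)$ whose boundary $\Gamma(t)$ has the outer unit normal $n$ and the normal velocity $v\cdot n$, and
\begin{equation}\label{e4}
p=0,\quad F_j\cdot n=0\quad\mbox{on }\Gamma(t).
\end{equation}

Two stability conditions for this problem are known. The {\it Rayleigh-Taylor sign condition} requires
\[
a:=-\frac{\partial h}{\partial n}=-\frac1{\bar\rho}\frac{\partial p}{\partial n}>0,
\]
and the {\it non-collinearity condition} requires that two of the columns be linearly independent. Trakhinin \cite{T} proved local well-posedness if $a>0$ on the whole of $\Gamma(0)$, or if one fixed pair of columns is independent on the whole of $\Gamma(0)$. His Nash-Moser scheme gives $H^m$ solutions from $H^{m+15/2}$ data, with $m\geq6$ in the first case and $m\geq8$ in the second. He asked whether it suffices to assume ${\rm rank}\,F=2$ on $\Gamma(0)$, and whether it suffices to impose the sign condition only where non-collinearity fails. He also showed that the frozen coefficients problem is ill-posed when the columns are collinear and $a<0$, and conjectured the same for the nonlinear problem whenever both conditions fail somewhere.

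Later J.~Zhang \cite{Z} obtained $H^4$ solutions without loss of derivatives, assuming $a>0$ everywhere. For incompressible fluids, mixed conditions were treated by Gu and Wang \cite{GW} and by Li, Wang and Zhang \cite{LWZ}; the latter paper assumes that one of the two conditions holds at each point. For compressible liquids ($F=0$) with $a>0$ we refer to Lindblad \cite{Lind}, Trakhinin \cite{T09} and, at low regularity, Luo and Zhang \cite{LZ}. The nonlinear ill-posedness results that we know for problems of this kind concern particular steady flows; see Ebin \cite{Ebin}, Guo and Tice \cite{GT}, and the discussion in Hao \cite{Hao}.

We show that the threshold is not the one suggested by frozen coefficients. At a boundary point ${\rm rank}\,F\leq2$ by \eqref{e4}. If the rank is one, let $\nu$ be a unit tangent vector orthogonal to all the columns. Put $[F_j,F_l]=(F_j\cdot\nabla)F_l-(F_l\cdot\nabla)F_j$ and
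\begin{equation}\label{kappa}
\kappa:=\left\{
\begin{array}{ll}
+\infty&\mbox{if }{\rm rank}\,F=2,\\[3pt]
\Bigl(\sum_{j<l}\bigl([F_j,F_l]\cdot\nu\bigr)^2\Bigr)^{1/2}&\mbox{if }{\rm rank}\,F=1,\\[6pt]
0&\mbox{if }F=0.
\end{array}\right.
\end{equation}
Our stability condition is
\begin{equation}\label{S}
a+\kappa>0\quad\mbox{at every point of }\Gamma(0).
\end{equation}
We prove that \eqref{S} implies local well-posedness (Theorem \ref{t1}). Since $\kappa\geq0$, both questions of \cite{T} have affirmative answers. Since $\kappa$ can be positive where the columns are collinear, the conjecture of \cite{T} is false in general. We also prove that \eqref{S} is necessary (Theorem \ref{t2}): generic data with $a+\kappa<0$ at some point admit no solution, and data with $a+\kappa=0$ at some point are limits of such data. For $F=0$ this gives the necessity of the sign condition for arbitrary flows of a compressible liquid.

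The origin of $\kappa$ can be explained informally. The leading part of the equation for the free surface is the operator $({\rm d}/{\rm d}t)^2-\sum(F_j\cdot\nabla)^2+a\sqrt{-\triangle_\Gamma}$, cf.~\cite{LWZ}. When the columns and their commutators span the tangent plane, the sum of squares is subelliptic \cite{H67} and dominates an operator of order one, which is exactly the order of the Rayleigh-Taylor term. The number $\kappa$ is the positive trace in Melin's inequality \cite{Mel}, and \eqref{S} is an analogue of the Ivrii-Petkov-H\"ormander condition for operators with double characteristics \cite{IP,H77}. We do not use these results. The inequality that we need is proved by integration by parts.

Several other tools are borrowed: Alinhac's good unknown \cite{Al}, the Lagrangian form of the equations used in \cite{GW,Z}, the recovery of normal derivatives from divergences and curls as in \cite{T}, the correction of initial data in the spirit of Rauch and Massey \cite{RM}, and the method of logarithmic convexity \cite{KP}. As in \cite{LWZ}, we construct solutions through regularized problems with a non-degenerate surface equation. Our regularization adds small extra columns to $F$.

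The plan is the following. Sections \ref{s2} and \ref{s3} introduce the problem in a fixed domain and its linearization, and Section \ref{s4} states the results. Sections \ref{s5} and \ref{s6} contain the basic and the higher-order estimates, and Section \ref{s7} deals with the compatibility conditions. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s8} and \ref{s9}. Section \ref{s10} lists what remains open.

\section{Reduced problem in a fixed domain}
\label{s2}

\subsection{Lagrangian formulation}

Let $\Omega$ be either a smooth bounded domain in $\mathbb{R}^3$ or, as in \cite{T}, the periodic half-space $\{y_1>0\}\times\mathbb{T}^2$. In both cases $\Gamma=\partial\Omega$ is compact. Let $\eta(t,\cdot):\Omega\to\Omega(t)$ be the flow map. We regard all unknowns, as well as $n$, $a$ and $\kappa$, as functions of $(t,y)$, and write
\[
\zeta=\eta-y,\qquad J=\det\nabla\eta,\qquad D=(\nabla\eta)^{-\top}\nabla .
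\]
Thus $D$ is the Eulerian gradient. By \eqref{e3}, the quantities
\[
\varrho=\rho J,\qquad X_j=(\nabla\eta)^{-1}F_j
\]
do not depend on time. We call $(\varrho,X)$ the {\it material}. We identify $X_j$ with the derivation $X_j\cdot\nabla=F_j\cdot D$, so that $F_j=X_j\eta$. The condition $F_j\cdot n=0$ says that $X_j$ is tangent to $\Gamma$. Problem \eqref{e3}, \eqref{e4} becomes the following problem for $U=(\zeta,v,F,h)$:
\begin{gather}
\left\{
\begin{array}{ll}
\partial_t\zeta=v,&\partial_tv-\sum_jX_jF_j+Dh=0,\\[3pt]
\partial_tF_j-X_jv=0,\quad&\beta(h)\partial_th+D\cdot v=0
\end{array}\right.\quad\mbox{in }[0,T]\times\Omega,\label{P1}\\
h=0\quad\mbox{on }[0,T]\times\Gamma,\label{P2}\\
\eta=\eta_0,\quad v=v_0,\quad F_j=X_j\eta_0,\quad\rho(h)=\varrho/\det\nabla\eta_0\quad\mbox{at }t=0.\label{P3}
\end{gather}
Conversely, its solutions satisfy $F_j=X_j\eta$ and $\rho J=\varrho$ at all times.

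The constraints \eqref{e2} read ${\rm div}\,(\varrho X_j)=0$. They restrict only the material, and when they hold our problem is equivalent to \eqref{e1}, \eqref{e4}. We shall never use them. We also allow any finite number of columns, $j=1,\dots,q$.

\subsection{Data and solutions}

We denote by $\|\cdot\|$ and $|\cdot|_\Gamma$ the $L^2$ norms on $\Omega$ and $\Gamma$. These norms, and the integrals $\int_\Omega$ and $\int_\Gamma$, are taken with respect to the measures pulled back from $\Omega(t)$ and $\Gamma(t)$. Under our assumptions these are equivalent to the fixed measures. With $\partial=(\partial_t,\nabla)$, put
\[
\nt u(t)\nt_k=\sum_{|\gamma|\leq k}\|\partial^\gamma u(t)\|.
\]
For the data $\dd=(\varrho,X,\eta_0,v_0)$ put
\[
\|\dd\|_m=\|\varrho-\bar\rho\|_{H^m}+\|X\|_{H^m}+\|\zeta_0\|_{H^{m+1}}+\|v_0\|_{H^m},
\]
and define $\|\tilde\dd-\dd\|_m$ by the same norms of the differences. Data, materials and solutions are called {\it smooth} if their Sobolev norms of all orders are finite.

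Equations \eqref{P1} determine $\partial_t^lU|_{t=0}$ from the data. Set
\[
\cC_0=(J-\varrho/\bar\rho)|_{t=0,\,\Gamma},\qquad\cC_l=\partial_t^lh|_{t=0,\,\Gamma}\quad(l\geq1).
\]
The equality $\cC_0=0$ means that $h|_{t=0}$ vanishes on $\Gamma$.

\begin{definition}
The data are admissible if the $X_j$ are tangent to $\Gamma$, $\eta_0$ is an embedding of $\overline\Omega$, and the initial values of $(\nabla\eta,\rho)$ lie in a compact subset of $GL^+(3)\times I$. For an integer $m\geq4$, the set $\cD^m$ consists of the admissible data with $\|\dd\|_m<\infty$ and $\cC_0=\dots=\cC_{m-1}=0$. We put $\cD^\infty=\bigcap_m\cD^m$.

A solution of \eqref{P1}--\eqref{P3} on $[0,T]$ is of class $m$ if $\sup_t\nt U(t)\nt_m<\infty$ and $(\nabla\eta,\rho)$ stays in a compact subset of $GL^+(3)\times I$.
\end{definition}

If $\Gamma(0)$ is of class $H^{m+1/2}$ and $(p,v,F)|_{t=0}\in H^m(\Omega(0))$, one can choose $\eta_0$ so that $\|\dd\|_m<\infty$. A solution of class $m$ has $(p,v,F)(t)\in H^m(\Omega(t))$.

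\subsection{Tangential derivatives and a product estimate}

Let $d$ be the distance to $\Gamma$, and $\partial_d$ the normal derivative in a collar of $\Gamma$. We fix vector fields $Z_1,\dots,Z_L$ that are tangent to $\Gamma$ and have bounded derivatives of all orders. Near $\Gamma$ they include $d\partial_d$ and fields spanning the tangent planes of the surfaces $d={\rm const}$. Away from $\Gamma$ they include the coordinate derivatives. By Hardy's inequality,
\begin{equation}\label{hardy}
X_j=\sum_ic_j^iZ_i,\qquad\|c_j^i\|_{H^{k-1}}\leq C\|X_j\|_{H^k}.
\end{equation}
Let $Z_0=\partial_t$, and let $Z^\alpha$ denote any product of $|\alpha|$ of the fields $Z_0,\dots,Z_L$.

A {\it monomial} in a family $\mathbf u$ of functions is an expression
\[
\Theta\,\partial^{\gamma_1}u_1\cdots\partial^{\gamma_\ell}u_\ell,\qquad\ell\geq1,\quad u_i\in\mathbf u,
\]
where $\Theta$ is a smooth function of $(y,\nabla\zeta,h)$, with derivatives bounded uniformly in $y$. Its {\it order} is $\max|\gamma_i|$ and its {\it weight} is $\sum(|\gamma_i|-1)_+$. In view of \eqref{hardy}, we count $\partial^\gamma c_j^i$ as a derivative of $X$ of order $|\gamma|+1$.

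\begin{lemma}\label{lprod}
Let $k\geq4$ and $k_*=\max(4,k-1)$. The $L^2$ norm of a monomial of order and weight at most $k$ does not exceed $C\nt\mathbf u\nt_k$, where $C$ depends on $\nt\mathbf u\nt_{k_*}$ and $\sup|\Theta|$.
\end{lemma}

\begin{proof}
Let $|\gamma_1|\geq|\gamma_2|\geq\dots$. For $i\geq3$ we have $|\gamma_i|\leq\lfloor k/3\rfloor+1\leq k_*-2$, so these factors are bounded. The first factor is in $H^{k-|\gamma_1|}$ and the second is in $H^{k_*-|\gamma_2|}$. Both exponents are non-negative. Their sum is at least $2$, since $|\gamma_1|+|\gamma_2|\leq k+2$. Hence the product is in $L^2$.
\end{proof}

By induction from \eqref{P1}, for $l\geq1$
\begin{equation}\label{jets}
\begin{array}{l}
\partial_t^lU\mbox{ is a sum of monomials in $(U,X)$ with spatial derivatives only,}\\
\mbox{of order at most $l$ and weight at most $l-1$.}
\end{array}
\end{equation}
The proof of Lemma \ref{lprod} then shows that $\nt U(0)\nt_m\leq C(\|\dd\|_m)$, and that for $l\leq m-1$ the map $\dd\mapsto\cC_l\in H^{m-l-1/2}(\Gamma)$ is continuous in the norm $\|\cdot\|_m$.

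\section{Linearized problem}
\label{s3}

Let the basic state $U$ be a solution of class $4$. Its space-time derivatives up to order two are bounded, and $Dh=-an$ on $\Gamma$. The linearized problem for $W=(w,V,G,H)$ is
\begin{equation}\label{L}
\left\{
\begin{array}{ll}
\partial_tw=V+(w\cdot D)v,\quad&\partial_tV-\sum_jX_jG_j+DH=f_1,\\[3pt]
\partial_tG_j-X_jV=f_{2j},&\beta\partial_tH+D\cdot V=f_3,\\[3pt]
H=a\,w_n\quad\mbox{on }\Gamma,
\end{array}\right.
\end{equation}
where $w_n=w\cdot n$. We consider only solutions with $\sup_t\nt W\nt_2<\infty$. With $\|Xw\|^2=\sum_j\|X_jw\|^2$, define
\begin{gather*}
E=\int_\Omega\bigl(|V|^2+|G|^2+\beta H^2\bigr)+\int_\Gamma a\,w_n^2,\\
\cN^2=\|W\|^2+\|Xw\|^2+\|D\cdot w\|^2+|w_n|_\Gamma^2,\\
P_0=\beta H+D\cdot w,\qquad P_j=G_j-X_jw.
\end{gather*}

\begin{proposition}\label{pdiff}
Let $\tilde U$ be another solution of class $4$, possibly with another material. Write $\delta u=\tilde u-u$ and
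\begin{equation}\label{Wdiff}
w=\delta\eta,\qquad(V,G,H)=\delta(v,F,h)-(w\cdot D)(v,F,h).
\end{equation}
Then $W$ solves \eqref{L} with $\|f\|\leq C(\cN+\|\delta X\|)$. If the materials coincide, then also $\|P\|\leq C\|w\|$. The constant depends on the class $4$ bounds of the two solutions and materials.
\end{proposition}

\begin{proof}
The first equation and the boundary condition in \eqref{L} are immediate. Let $u$ be a component of $(v,F,h)$ and $\dot u=\delta u-w\cdot Du$. The chain rule $D_i=\tilde D_i+D_iw\cdot\tilde D$ gives
\[
\tilde D_i\tilde u-D_iu=D_i\dot u+w\cdot D_iDu-D_iw\cdot(\tilde D\tilde u-Du).
\]
The last term is $O(|\nabla\delta U|^2)$. By $H^{3/4}\subset L^4$ and interpolation,
\begin{equation}\label{GN}
\|\nabla g\|_{L^4}^2\leq C\|g\|\,\|g\|_{H^4},
\end{equation}
so this term is $O(\|\delta U\|)=O(\cN)$ in $L^2$. Further, $\partial_t\delta u-\partial_t\dot u=O(|V|+|w|)$,
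\[
\tilde X_j\tilde u-X_ju-X_j\dot u=O(|X_jw|+|w|+|\delta X|),
\]
and $\delta\beta=O(|\delta h|)$. Subtracting the two systems gives the bound for $f$.

If the materials coincide, then $P_j=-(w\cdot D)F_j$ and $\delta\log\rho=-\log\det(I_3+Dw)$. The latter gives $\beta\,\delta h+D\cdot w=O(|\nabla w|^2)$, and \eqref{GN} bounds $P_0$.
\end{proof}

\section{Main results}
\label{s4}

\begin{theorem}\label{t1}
Let $\dd^*\in\cD^4$ satisfy the stability condition \eqref{S}. There are $T>0$ and $\delta_0>0$ such that, for every integer $m\geq4$ and all $\dd\in\cD^m$ with $\|\dd-\dd^*\|_4\leq\delta_0$, problem \eqref{P1}--\eqref{P3} has a solution of class $m$ on $[0,T]$. It is unique among solutions of class $4$, and
\begin{equation}\label{bound}
\sup_{[0,T]}\nt U(t)\nt_m\leq C(\dd^*,m,\|\dd\|_m).
\end{equation}
Any two such solutions satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}\|\tilde U(t)-U(t)\|\leq C(\dd^*)\|\tilde\dd-\dd\|_0.
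\end{equation}
\end{theorem}

By interpolation, the solution depends continuously on $\dd\in\cD^m$ in $C([0,T];H^s)$ for every $s<m$. In particular, the problem is well-posed for smooth data.

For a fixed material, let $\cD^k(\varrho,X)$ be the set of data in $\cD^k$ with this material. It is a relatively closed subset of an open set in the space $H^{k+1}\times H^k$ of pairs $(\zeta_0,v_0)$. Hence it is a Baire space.

\begin{theorem}\label{t2}
Fix a smooth material and integers $m\geq4$ and $k$ with $m\leq k<\frac32m-1$. Let $\mathcal U$ be the set of data in $\cD^k(\varrho,X)$ for which $a+\kappa<0$ at some point of $\Gamma$. Then $\mathcal U$ is open, and its closure contains all the data in $\cD^k(\varrho,X)$ that violate \eqref{S}. The data in $\mathcal U$ that admit a solution of class $m$ on some interval $[0,T]$, $T>0$, form a meagre set.
\end{theorem}

The choice $k=m$ is always allowed, and so is $k=m+r$ for any fixed loss $r$ once $m>2r+2$. As the material is fixed, all the data in Theorem \ref{t2} satisfy \eqref{e2} if one of them does. The two theorems give the following criterion.

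\begin{corollary}\label{c1}
Let $m\geq4$ and let $\dd^*\in\cD^m$ have a smooth material. The following are equivalent:

{\rm(i)} $\dd^*$ satisfies \eqref{S};

{\rm(ii)} the conclusion of Theorem \ref{t1} holds for $\dd^*$;

{\rm(iii)} all data in some neighborhood of $\dd^*$ in $\cD^m(\varrho,X)$ admit a solution of class $m$ on some time interval.
\end{corollary}

\begin{remark}{\rm
Here are data that are stable although both classical conditions fail. In the periodic half-space take $\eta_0=y$, $v_0=0$, $\varrho=\rho(h_0(y_1))$ and
\[
X_1=b(y_1)\partial_2,\qquad X_2=b(y_1)\sin(2\pi y_2)\partial_3,\qquad X_3=0.
\]
The functions $b$ and $h_0$ are smooth and compactly supported, with $b(0)=1$, $h_0(0)=0$ and $h_0'(0)=a_0$. The constraints \eqref{e2} hold, and $\cC_0=\cC_1=0$. The last part of the proof of Lemma \ref{lapp}, started at $l=2$, turns these data into data in $\cD^\infty$ without changing the material, $a$ or $\kappa$. We have $a\equiv a_0$. The columns are collinear exactly on the circles $y_2=0$ and $y_2=1/2$, and there $\kappa=2\pi$.

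Thus the problem is well-posed near these data if and only if $a_0>-2\pi$. For $-2\pi<a_0<0$ the sign condition fails on the whole boundary, and the frozen coefficients problem of \cite{T} is ill-posed at every point of the two circles.

On the other hand, $\kappa=0$ on any open piece of the boundary where the columns are collinear. There the sign condition is necessary, as conjectured in \cite{T}.
}\end{remark}

\section{A priori estimate for the linearized problem}
\label{s5}

\subsection{An inequality of Melin type}

Fix $\dd^*\in\cD^4$ satisfying \eqref{S}, and let $U^*$ be the corresponding initial state. Say that a state is {\it $\delta_1$-close} if its fields $X_j$ are tangent to $\Gamma$ and $(\zeta,F,h,X)$ is within $\delta_1$ of $(\zeta^*,F^*,h^*,X^*)$ in $C^2(\overline\Omega)$. We take $\delta_1$ so small that all such $\eta$ are embeddings and $(\nabla\eta,\rho)$ stays in a fixed compact subset of $GL^+(3)\times I$.

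\begin{lemma}\label{lmel}
There are $\delta_1,\theta,C_0>0$, depending only on $\dd^*$, such that for every $\delta_1$-close state and every vector field $w\in H^1(\Omega)$
\begin{equation}\label{melin}
\int_\Gamma(\theta-a)\,w_n^2\leq(1-\theta)\|Xw\|^2+C_0\mathcal Q,
\end{equation}
where $\mathcal Q=\|w\|\bigl(\|w\|+\|Xw\|+\|D\cdot w\|\bigr)$.
\end{lemma}

\begin{proof}
For a finite partition of unity with $\sum\chi_i^2=1$ we have $\sum_i\|X(\chi_iw)\|^2=\|Xw\|^2+O(\|w\|^2)$. As $\Gamma$ is compact, it is enough to prove \eqref{melin} for $w$ supported in a small neighborhood of a given point $y_0\in\Gamma$. If $a^*(y_0)>0$, there is nothing to prove. So let $a^*(y_0)\leq0$. By \eqref{S}, $F^*(y_0)$ then has rank one or two.

Suppose that $e_1,e_2$ are $C^1$ vector fields near $y_0$ which are linearly independent and are orthogonal to $n$ on $\Gamma$. Let $e_0$ be the unit field orthogonal to both, with $e_0=n$ on $\Gamma$. Let $e^0=e_0,e^1,e^2$ be the dual frame, and put $w^i=w\cdot e^i$. Then $D\cdot w=\sum(e_i\cdot D)w^i+O(|w|)$. The divergence theorem applied to $(w^0)^2e_0$ gives
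\begin{equation}\label{trace}
\begin{split}
|w_n|_\Gamma^2&=2\int_\Omega w^0(e_0\cdot D)w^0+O(\mathcal Q)\\
&=-2\int_\Omega w^0\bigl\{(e_1\cdot D)w^1+(e_2\cdot D)w^2\bigr\}+O(\mathcal Q).
\end{split}
\end{equation}

If the rank is two, we take for $e_1,e_2$ two columns that are independent at $y_0$. Then \eqref{trace} gives $|w_n|_\Gamma^2=O(\mathcal Q)$, and \eqref{melin} follows.

Let the rank be one, so that $\kappa^*:=\kappa^*(y_0)>|a^*(y_0)|$. Define the constants
\[
\mu_{jl}=\frac{[F_j^*,F_l^*]\cdot\nu}{\kappa^*}\Big|_{y_0},\qquad\sum_{j<l}\mu_{jl}^2=1.
\]
Take for $e_1$ a column that does not vanish at $y_0$, and put
\[
e_2=\sum_{j<l}\mu_{jl}(X_jF_l-X_lF_j),\qquad\mbox{so that}\quad e_2\cdot D=\sum_{j<l}\mu_{jl}[X_j,X_l].
\]
The field $e_2$ is $C^1$. It is tangent to the boundary, because commutators of tangent fields are tangent. For the state $U^*$ at $y_0$ we have $e_1\cdot\nu=0$ and $e_2\cdot\nu=\kappa^*$. Hence the frame is non-degenerate there, and $e^2=\nu/\kappa^*$.

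The term with $e_1$ in \eqref{trace} is $O(\mathcal Q)$. In the term with $e_2$ we integrate by parts, which creates no boundary integrals. This gives
\[
|w_n|_\Gamma^2=2\int_\Omega\sum_{j<l}\mu_{jl}(A_jB_l-A_lB_j)+O(\mathcal Q),
\]
where $A_j=e_0\cdot X_jw$ and $B_j=e^2\cdot X_jw$. The sum is at most $|A||B|$, by the Cauchy-Schwarz inequality and Lagrange's identity. Since $e^2$ is orthogonal to $e_0$, we have $2|A||B|\leq|e^2||Xw|^2$. Therefore
\[
|w_n|_\Gamma^2\leq\sup|e^2|\,\|Xw\|^2+C_0\mathcal Q.
\]
If the neighborhood and $\delta_1$ are small, then $\sup|e^2|$ is close to $1/\kappa^*$ and $a$ is close to $a^*(y_0)$. Since $|a^*(y_0)|/\kappa^*<1$, we obtain \eqref{melin} for small $\theta$.
\end{proof}

\subsection{The energy estimate}

The next lemma does not use any stability condition. In this subsection $C$ depends on the class $4$ bounds of the basic state and its material.

\begin{lemma}\label{len}
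Solutions of \eqref{L} satisfy
\[
|E'|+\bigl|(\|w\|^2+\|P\|^2)'\bigr|\leq C\cN(\cN+\|f\|).
\]
\end{lemma}

\begin{proof}
Multiply the equations by $V$, $G_j$ and $H$. Since the $X_j$ are tangent to $\Gamma$,
\[
\frac12\frac{\rm d}{{\rm d}t}\int_\Omega(|V|^2+|G|^2+\beta H^2)+\int_\Gamma a\,w_n\,V\cdot n=O\bigl(\cN(\cN+\|f\|)\bigr).
\]
The normal satisfies $\partial_tn_i=-n\cdot D_iv+\mathfrak c\,n_i$ with a bounded scalar $\mathfrak c$. The first equation in \eqref{L} thus gives $V\cdot n=\partial_tw_n-\mathfrak c\,w_n$. The time derivatives of $a$ and of the surface measure are bounded, so the estimate for $E'$ follows.

Next, $[\partial_t,D_i]=-D_iv\cdot D$ implies $\partial_t(D\cdot w)=D\cdot V+(w\cdot D)(D\cdot v)$. Hence
\[
\partial_tP_0=f_3+(\partial_t\beta)H+(w\cdot D)(D\cdot v),\qquad
\partial_tP_j=f_{2j}-X_j\bigl((w\cdot D)v\bigr).
\]
These functions and $\partial_tw$ are $O(\cN+\|f\|)$ in $L^2$.
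\end{proof}

\begin{theorem}\label{tlin}
If the basic state is $\delta_1$-close on $[0,T]$, then solutions of \eqref{L} obey
\[
\cN(t)\leq C_0e^{Ct}\Bigl(\cN(0)+C\int_0^t\|f(s)\|\,{\rm d}s\Bigr),
\]
where $C_0$ depends only on $\dd^*$.
\end{theorem}

\begin{proof}
We have $\|G\|^2\geq(1-\theta/2)\|Xw\|^2-C_0\|P\|^2$ and $\|D\cdot w\|\leq C_0\|H\|+\|P\|$. By \eqref{melin} and Young's inequality, $E+C_1(\|w\|^2+\|P\|^2)$ is equivalent to $\cN^2$ for large $C_1$, with constants depending only on $\dd^*$. Now apply Lemma \ref{len} and Gronwall's lemma.
\end{proof}

\section{Tame estimates}
\label{s6}

To treat the nonlinear problem and the linear problem used for its solution together, we consider
\begin{equation}\label{F}
\left\{
\begin{array}{ll}
\partial_t\zeta=v,&\partial_tv-\sum_jX_jF_j+\bar Dh=0,\\[3pt]
\partial_tF_j-X_jv=0,\quad&\bar\beta\partial_th+\bar D\cdot v=0,
\end{array}\right.
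\end{equation}
with conditions \eqref{P2}, \eqref{P3} and data $\dd\in\cD^\infty$. Here $\bar D$ and $\bar\beta$ are built from a given smooth pair $(\bar\zeta,\bar h)$, and
\[
\bar U=(\bar\zeta,\bar v,\bar F,\bar h),\qquad\bar v=\partial_t\bar\zeta,\qquad\bar F_j=X_j\bar\eta .
\]
We assume that $U$ is smooth, that $\bar U$ and $U$ have the same Taylor series at $t=0$, and that $(\nabla\bar\eta,\rho(\bar h))$ stays in a fixed compact subset of $GL^+(3)\times I$. Let $T\leq1$. The nonlinear problem is the case $\bar U=U$.

Fix $k\geq4$ and put $U'=(v,F,h)$. The symbol $\cR$ stands for sums of monomials in $(U,\bar U,X)$ of order and weight at most $k$, with coefficients $\Theta(y,\nabla\bar\zeta,\bar h)$. We write
\[
\cM(t)=C_0+C\int_0^t\bigl(1+\nt U\nt_k+\nt\bar U\nt_k\bigr){\rm d}s .
\]
Here $C_0$ depends on $k$, $\|\dd\|_k$ and the compact set. The constant $C$ depends in addition on $\sup_t(\nt U\nt_{k_*}+\nt\bar U\nt_{k_*})$.

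We call $u$ a {\it lower-order term} if both $u$ and $\partial_tu$ are of the form $\cR$. By Lemma \ref{lprod}, such a term satisfies $\|u(t)\|\leq\cM(t)$. A monomial of order at most $k$ and weight at most $k-1$ is a lower-order term if its factors of order $k$ are derivatives of $\zeta$, $\bar\zeta$ or $X$. This is because $\partial_t\zeta=v$, $\partial_t\bar\zeta=\bar v$ and $\partial_tX=0$.

\subsection{Normal derivatives}

\begin{lemma}\label{lnor}
$\nt U(t)\nt_k\leq C_0\sum_{|\alpha|=k}\|Z^\alpha U'(t)\|+\cM(t)$.
\end{lemma}

\begin{proof}
Put
\[
\omega_0=\bar D\times v,\qquad\omega_j=\bar D\times F_j,\qquad\xi_j=\bar D\cdot F_j+\bar\beta X_jh.
\]
We have $[\partial_t,\bar D_i]=-\bar D_i\bar v\cdot\bar D$ and $[X_j,\bar D_i]=-\bar D_i\bar F_j\cdot\bar D$. Therefore \eqref{F} shows that
\[
\partial_t\omega_0-\sum_jX_j\omega_j,\qquad\partial_t\omega_j-X_j\omega_0,\qquad\partial_t\xi_j
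\]
are sums of monomials of order one. For $|\gamma|\leq k-1$, the functions $\partial^\gamma(\omega,\xi)$ solve the same symmetric system with right-hand sides $\cR$. Its energy identity has no boundary term. Hence $\nt(\omega,\xi)(t)\nt_{k-1}\leq\cM(t)$.

In the collar, $\bar D=(\bar Dd)\partial_d$ modulo the fields $Z_i$. By \eqref{F} and \eqref{hardy}, the quantities $\bar Dh$, $\bar D\cdot v$, $\bar D\times v$, $\bar D\cdot F_j$ and $\bar D\times F_j$ are linear combinations of $Z_iU'$, $\omega$ and $\xi$. A vector is determined by its scalar and vector products with $\bar Dd\neq0$. Thus
\[
\partial_dU'=\mathcal B\cdot(Z_0U',\dots,Z_LU',\omega,\xi),
\]
where the matrix $\mathcal B$ depends smoothly on $(y,\nabla\bar\zeta,\bar h)$, is affine in the $c_j^i$, and is bounded by $C_0$.

Apply $\partial_d^iZ^\alpha$ with $i+|\alpha|=k-1$. All commutators are lower-order terms. Hence, in the collar,
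\[
\|\partial_d^{i+1}Z^\alpha U'\|\leq C_0\sum_{|\alpha'|=|\alpha|+1}\|\partial_d^iZ^{\alpha'}U'\|+\cM(t).
\]
Induction on $i$ bounds all derivatives of $U'$ of order $k$ in the collar. Outside the collar the $Z_i$ span all directions. The remaining parts of $\nt U\nt_k$ are lower-order terms.
\end{proof}

\subsection{Tangential derivatives}

Let $\chi_0$ be a compactly supported smooth function equal to $1$ near $\Gamma$.

\begin{proposition}\label{ptame}
The estimate
\begin{equation}\label{tame}
\nt U(t)\nt_k\leq\cM(t),\qquad0\leq t\leq T,
\end{equation}
holds in each of the following cases.

{\rm(a)} $\bar U=U$, the state is $\delta_1$-close on $[0,T]$, and $T$ is small in terms of $\sup_t\nt U\nt_4$ and $\|\dd\|_4$. The constants also depend on $\dd^*$.

{\rm(b)} For some $\epsilon>0$, the fields $\epsilon\chi_0Z_1,\dots,\epsilon\chi_0Z_L$ are among the $X_j$. The constants also depend on $\epsilon$.
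\end{proposition}

\begin{proof}
Let $|\alpha|=k$ and $w=Z^\alpha\bar\zeta$. For a component $u$ of $U'$ put $\dot u=Z^\alpha u-w\cdot\bar Du$. The difference $Z^\alpha u-\dot u$ is a lower-order term. We claim that
\begin{equation}\label{alin}
Z^\alpha\partial_tu=\partial_t\dot u+\cR,\qquad
Z^\alpha X_ju=X_j\dot u+\cR,\qquad
Z^\alpha\bar Du=\bar D\dot u+\cR.
\end{equation}
The first two identities hold because $\partial_tw=Z^\alpha\bar v$ and $X_jw=Z^\alpha(\bar F_j-X_j)+\cR$ contain only derivatives of order at most $k$. For the third, Leibniz's rule gives
\[
Z^\alpha\bar D_iu=\bar D_iZ^\alpha u-\bar D_iw\cdot\bar Du+\cR,
\]
and $w\cdot\bar D_i\bar Du$ has weight $k$. By \eqref{alin}, the functions $(V,G,H)=(\dot v,\dot F,\dot h)$ satisfy
\begin{equation}\label{good}
\partial_tV-\sum_jX_jG_j+\bar DH=\cR,\quad\partial_tG_j-X_jV=\cR,\quad\bar\beta\partial_tH+\bar D\cdot V=\cR.
\end{equation}

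(a) Here $\partial_tw=V+(w\cdot D)v$. On $\Gamma$ we have $Z^\alpha h=0$, so $H=a\,w_n$. Thus $(w,V,G,H)$ solves \eqref{L} with $f=\cR$. Moreover $\|w(0)\|_{H^1}\leq C_0$: if $Z^\alpha$ contains $\partial_t$, then $w$ is a derivative of $v$ of order $k-1$, and otherwise we use $\zeta_0\in H^{k+1}$. So $\cN(0)\leq C_0$. For small $T$, Theorem \ref{tlin} gives $\|(V,G,H)(t)\|\leq\cM(t)$.

(b) Each $\chi_0Z_i\bar\zeta$ with $i\geq1$ equals $\epsilon^{-1}(\bar F_j-X_j)$ for some $j$, and $Z_0\bar\zeta=\bar v$. Hence all first derivatives of $\chi_0w\cdot\bar Du$ are of the form $\cR$. Therefore \eqref{good} still holds if $\dot u$ is replaced by $Z^\alpha u-(1-\chi_0)w\cdot\bar Du$. With this choice $H=0$ on $\Gamma$, and the usual energy identity gives $\|(V,G,H)(t)\|\leq\cM(t)$.

In both cases $\|Z^\alpha U'(t)\|\leq\cM(t)$, and Lemma \ref{lnor} completes the proof.
\end{proof}

\section{Compatibility conditions and approximation of the data}
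\label{s7}

For even $l$ put $l'=l+1$, and for odd $l$ put $l'=l$. Given a smooth function $g$ on $\Gamma$, an {\it $l$-correction by $g$} consists in adding a smooth vector function
\[
\frac{d^{\,l'}}{l'!}\,g\,n+O(d^{\,l'+1})
\]
to $\eta_0$ if $l$ is even, and to $v_0$ if $l$ is odd. The material and $\eta_0|_\Gamma$ are not changed.

\begin{lemma}\label{lcor}
Consider smooth data that are admissible before and after an $l$-correction by $g$. The correction leaves $\cC_0,\dots,\cC_{l-1}$ unchanged and adds $b_lg$ to $\cC_l$, where
\[
b_0=-J|Dd|,\qquad b_l=\beta^{-1}|Dd|\bigl(\beta^{-1}|Dd|^2\bigr)^{\lfloor l/2\rfloor}\quad(l\geq1).
\]
\end{lemma}

\begin{proof}
On $\Gamma$ we have $Dd=-|Dd|n$. For $l=0$ use
\[
\det(\nabla\eta_0+gn\otimes\nabla d)=J(1+g\,n\cdot Dd).
\]

Let $l\geq1$. By \eqref{jets}, $\cC_l$ depends only on the derivatives of $U|_{t=0}$ on $\Gamma$ of order at most $l$. For odd $l$ the correction changes only $\partial_d^lv$ among them, and does so by $gn$. For even $l$ it changes $\eta$ by $O(d^{l+1})$. It also changes $F_j=X_j\eta$ by $O(d^{l+1})$, since $X_jd=O(d)$. So only $\partial_d^lh$ changes, by $\beta^{-1}|Dd|g$, as one sees from $\rho J=\varrho$.

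The derivatives of $U'$ of order $l$ enter $\partial_t^lU'$ linearly, through the $l$th power of the principal symbol of \eqref{P1}. On $\Gamma$, the normal part of this system is
\[
\partial_th=-\beta^{-1}Dd\cdot\partial_dv,\qquad\partial_tv=-(Dd)\,\partial_dh,\qquad\partial_tF=0.
\]
This yields the stated value of $b_l$.
\end{proof}

\begin{lemma}\label{lapp}
Let $\dd\in\cD^m$, and let $\dd^N$ be smooth admissible data with $\|\dd^N-\dd\|_m\to0$. For large $N$, one can change $(\eta_0^N,v_0^N)$ by $o(1)$ in $H^{m+1}\times H^m$ so that $\dd^N\in\cD^\infty$. If $\cC_0=0$ for $\dd^N$, the change does not affect $a$ and $\kappa$.
\end{lemma}

\begin{proof}
We make $l$-corrections by $g_l=-\cC_l/b_l$ successively for $l=0,1,2,\dots$.

Let $l\leq m-1$, and suppose that the data corrected so far converge to $\dd$. Then $\cC_l\to0$ in $H^{m-l-1/2}(\Gamma)$. The factor $n/b_l$ is bounded in $H^{m-1/2}(\Gamma)$, so $g_ln\to0$ in $H^{m-l-1/2}(\Gamma)$. The standard lifting of normal traces gives a smooth $l$-correction tending to zero in $H^{m+1}$ for even $l$, and in $H^m$ for odd $l$.

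For $l\geq m$ we use the corrections
\begin{equation}\label{layer}
\chi(d/\epsilon_l)\,\frac{d^{\,l'}}{l'!}\,g_l\,n,
\end{equation}
where $\chi\in C_0^\infty(\mathbb{R})$ equals $1$ near $0$, and $g_ln$ is extended independently of $d$. The $H^{l'}$ norm of \eqref{layer} is $O(\epsilon_l^{1/2})$, so we can make it smaller than $2^{-l}/N$. The series of corrections then converges in every Sobolev space, and the resulting data belong to $\cD^\infty$.

Finally, the corrections with $l\geq1$ change $\eta_0$ by $O(d^3)$, whereas $a$ and $\kappa$ involve only two derivatives of $\eta_0$ on $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{t1}}
\label{s8}

\subsection{The problem with extra columns}

We use the following result on linear problems with characteristic boundary \cite{Rauch,Gues,Sec}. Consider a symmetric hyperbolic system whose coefficients have bounded derivatives of all orders. Suppose that its boundary matrix on $\Gamma$ is independent of time and has constant rank, and that the homogeneous boundary condition is smooth, independent of time and maximally nonnegative. Then smooth data that are compatible to all orders give a unique smooth solution. (The solution is obtained in the anisotropic spaces $H^k_*$ for every $k$, and $H_*^{2k}\subset H^k$.)

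This applies to the equations for $(v,F,h)$ in \eqref{F}. Indeed, after the substitution $v=(\nabla\bar\eta)u$ and symmetrization, the boundary quadratic form is $-2h\,u\cdot\nabla d$. It has rank two, and the condition $h=0$ is maximally nonnegative.

\begin{proposition}\label{pex}
Let $\dd\in\cD^\infty$, and let the fields $\epsilon\chi_0Z_1,\dots,\epsilon\chi_0Z_L$ be among the $X_j$ for some $\epsilon>0$. Then problem \eqref{P1}--\eqref{P3} has a smooth solution on some interval $[0,T]$, $T>0$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of smooth pairs $(\bar\zeta,\bar h)$ on $[0,T]\times\Omega$ whose Taylor series at $t=0$ are the ones determined by \eqref{P1}, \eqref{P3}, and which satisfy
\[
\nt\bar U(t)\nt_4\leq M_4,\qquad\nt\bar U(t)\nt_k\leq M_ke^{\Lambda_kt}\quad(k\geq5).
\]
By Borel's lemma, $\mathcal K$ is non-empty if the $M_k$ are large. It is convex, and it is compact in the topology of local uniform convergence of all derivatives. If $T$ is small in terms of $M_4$, then $(\nabla\bar\eta,\rho(\bar h))$ stays in a fixed compact neighborhood of its initial range.

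For $(\bar\zeta,\bar h)\in\mathcal K$, the formal Taylor series of \eqref{F} coincides with that of \eqref{P1}. So the data are compatible to all orders for \eqref{F}. Hence \eqref{F} has a unique smooth solution $U$, and $U$ has this Taylor series. It satisfies $F_j=X_j\eta$.

We apply Proposition \ref{ptame}(b). For $k=4$, take $M_4>2C_0$ and then $T$ small. A continuity argument gives $\nt U\nt_4\leq M_4$. For $k\geq5$, the constants in \eqref{tame} depend only on the data and on the bounds of order $k-1$. Taking successively $M_k\geq\max(1,2C_0)$ and $\Lambda_k>6C$, we get $\nt U(t)\nt_k\leq M_ke^{\Lambda_kt}$ on the same interval, again by continuity.

Thus $(\bar\zeta,\bar h)\mapsto(\zeta,h)$ maps $\mathcal K$ to itself. This map is continuous, by the compactness of $\mathcal K$ and uniqueness for \eqref{F}. The Schauder-Tychonoff theorem gives a fixed point, which solves \eqref{P1}--\eqref{P3}.
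\end{proof}

\subsection{Passage to the limit, uniqueness and stability}

Append $L$ zero columns to $\dd^*$ and to $\dd$. This changes neither the problem nor $\kappa$. Let $\delta_1$ be given by Lemma \ref{lmel}. Take $\delta_0\leq1$ so small that data within $2\delta_0$ of $\dd^*$ in $\|\cdot\|_4$ give $\delta_1/2$-close initial states.

Approximate $\dd$ in $\|\cdot\|_m$ by smooth data $\dd^N$ whose last $L$ fields are $N^{-1}\chi_0Z_i$. The other fields can be kept tangent to $\Gamma$ by subtracting liftings of their normal traces. By Lemma \ref{lapp} we may assume that $\dd^N\in\cD^\infty$. By Proposition \ref{pex} there is a smooth solution $U^N$. We take one that cannot be continued, with lifespan $T_N$.

Let $C_0$ be the constant in \eqref{tame}, case (a), for $k=4$. It can be chosen the same for all data within $2\delta_0$ of $\dd^*$. Put $M=2C_0$. As long as $\nt U^N\nt_4\leq M$, the embedding $H^{15/4}\subset C^2$ and interpolation between $H^3$ and $H^4$ give
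\[
\|U^N(t)-U^N(0)\|_{C^2}\leq CMt^{1/4}.
\]
So the state is $\delta_1$-close for $t\leq T$, where $T$ depends only on $\dd^*$. After decreasing $T$, estimate \eqref{tame} gives
\[
\nt U^N(t)\nt_4\leq C_0+C(M)T<M.
\]
By continuity this bound holds for all $t<\min(T,T_N)$.

Now \eqref{tame}, Gronwall's lemma and induction on $k$ bound $\nt U^N\nt_k$ on the same interval in terms of $\|\dd^N\|_k$, for every $k$. If $T_N\leq T$, then $U^N$ extends smoothly to $t=T_N$. Its value there gives data in $\cD^\infty$ with the same material, and Proposition \ref{pex} continues the solution. Hence $T_N>T$.

The bounds for $k\leq m$ are uniform in $N$. A subsequence of $U^N$ therefore converges locally in $C^1([0,T]\times\overline\Omega)$. The extra columns vanish in the limit, and we obtain a $\delta_1$-close solution that satisfies \eqref{bound}.

Finally, take this solution as the basic state and let $\tilde U$ be any solution of class $4$. Proposition \ref{pdiff}, Theorem \ref{tlin} and Gronwall's lemma give
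\[
\cN(t)\leq C\bigl(\cN(0)+\|\delta X\|\bigr)\leq C\|\tilde\dd-\dd\|_0.
\]
This proves uniqueness and \eqref{lip}. The proof of Theorem \ref{t1} is complete.

\section{Ill-posedness when the stability condition fails}
\label{s9}

In this section the material is fixed and smooth.

\subsection{Growth of the difference of two solutions}

Let $U$ and $\tilde U$ be solutions of class $m$ on $[0,T]$, $T\leq1$, and let $W$ be given by \eqref{Wdiff}. Put
\[
Y=\|w\|^2,\qquad K=\int_\Omega w\cdot V.
\]

\begin{lemma}\label{lgrow}
There is a constant $C_1$, depending only on the material and the class $m$ bounds of the two solutions, with the following property. Suppose that
\[
0<Y(0)\leq1,\qquad E(0)\leq0,\qquad K(0)\geq\tau Y(0)
\]
for some $\tau\geq C_1$, and let $\Lambda=Y(0)^{-1/(2m)}$. Then $Y(t)\geq Y(0)e^{\tau t/2}$ for all $t\in[0,T]$ such that $C_1t(\Lambda/\tau+\sqrt\Lambda)\leq\tau$.
\end{lemma}

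\begin{proof}
By Proposition \ref{pdiff}, $\|f\|\leq C\cN$ and $\|P\|\leq C\sqrt Y$. From \eqref{L} we get $Y'=2K+O(Y)$. Integrating by parts, we also get
\[
\begin{split}
K'&=\|V\|^2-\sum_j\int_\Omega X_jw\cdot G_j+\int_\Omega H\,D\cdot w-\int_\Gamma a\,w_n^2+O(\cN\sqrt Y)\\
&=2\|V\|^2-E+O(\cN\sqrt Y).
\end{split}
\]
Since $K^2\leq Y\|V\|^2$, it follows that
\begin{equation}\label{conv}
(K/Y)'\geq-E/Y-C\cN/\sqrt Y.
\end{equation}

Suppose that $K/Y\geq\tau/2$ on $[0,t]$. For large $\tau$ we then have $Y'\geq\tau Y/2$ on this interval. In particular, $Y\geq Y(0)$ and $\int_0^tY\leq2Y(t)/\tau$. The trace inequality and interpolation with the $H^m$ bound give
\[
|w|_\Gamma^2\leq C\|w\|\,\|w\|_{H^1}\leq C\|w\|^{2-1/m}\leq C\Lambda Y.
\]
Together with the bound for $P$, this yields $\cN^2\leq C(E_++\Lambda Y)$, where $E_+=\max(E,0)$. By Lemma \ref{len}, $E'\leq C(E_++\Lambda Y)$. Since $E(0)\leq0$, we obtain
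\[
E_+\leq C\Lambda Y/\tau,\qquad\cN^2\leq C\Lambda Y\qquad\mbox{on }[0,t].
\]
Now \eqref{conv} gives $K(t)/Y(t)\geq\tau-Ct(\Lambda/\tau+\sqrt\Lambda)$. For $C_1\geq4C$ the right-hand side is at least $3\tau/4$ in the stated range of $t$. By continuity, $K/Y\geq\tau/2$ throughout this range, and the lemma follows.
\end{proof}

\subsection{Displacements with negative energy}

Let $\dd\in\cD^\infty$ and $a(y_0)+\kappa(y_0)<0$. In this subsection and the next, everything is evaluated at $t=0$.

Choose Cartesian coordinates $(s,z,x_\perp)$ centered at $\eta_0(y_0)$, with the $z$-axis along $\nu$ and the $x_\perp$-axis along $-n$. If $F(y_0)=0$, any unit tangent vector serves as $\nu$. The boundary is locally $x_\perp=\varphi(s,z)$ with $\varphi=O(s^2+z^2)$. Put $r=x_\perp-\varphi(s,z)$. For large $\lambda$ we work in boxes
\[
B_\lambda=\{|s|\leq C\lambda^{-1/2},\ |z|\leq C\lambda^{-3/4},\ 0\leq r\leq C\lambda^{-1}\},
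\]
whose volume is of order $\lambda^{-9/4}$. We write $u=\cO(A)$ if $u$ is supported in such a box and $|\nabla^iu|\leq C_iA\lambda^i$ for all $i\geq0$.

\begin{lemma}\label{ltest}
There are $c>0$ and real vector fields $u=u_\lambda$ such that
\[
D\cdot u=0,\qquad u=\cO(1),\qquad X_ju=\cO(\lambda^{1/2}),\qquad\|u\|\asymp\lambda^{-9/8},
\]
and, for large $\lambda$,
\begin{equation}\label{neg}
\|Xu\|^2+\int_\Gamma a\,u_n^2\leq-2c^2\lambda\|u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The fields $X_j$ are tangent to $\{r=0\}$ and have no $z$-component at the origin. Hence, in $B_\lambda$ and in the coordinates $(s,z,r)$,
\[
X_j=\bigl(\mathsf f_j+O(\lambda^{-1/2})\bigr)\partial_s+\bigl(\mathsf g_js+O(\lambda^{-3/4})\bigr)\partial_z+O(\lambda^{-1})\partial_r
\]
with real constants $\mathsf f_j,\mathsf g_j$. By \eqref{kappa},
\[
\kappa(y_0)^2=\sum_{j<l}(\mathsf f_j\mathsf g_l-\mathsf f_l\mathsf g_j)^2=|\mathsf f|^2|\mathsf g^\perp|^2,
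\]
where $\mathsf g=\mathsf b\,\mathsf f+\mathsf g^\perp$ with $\mathsf b\in\mathbb{R}$ and $\mathsf g^\perp\cdot\mathsf f=0$.

Take non-zero functions $\psi,\vartheta,\varpi\in C_0^\infty(\mathbb{R})$, with $\vartheta$ and $\varpi$ real, and put
\[
\Phi={\rm Re}\,\{e^{i\lambda z}\psi(\lambda^{1/2}s)\}\,\vartheta(\lambda^{3/4}z)\,\varpi(\lambda r),\qquad
u=\lambda^{-1}(0,\partial_{x_\perp}\Phi,-\partial_z\Phi).
\]
In the definition of $u$ the derivatives are Cartesian, so $u$ is divergence free. With $\sigma=\lambda^{1/2}s$ we have
\begin{align*}
u&={\rm Re}\,\bigl\{e^{i\lambda z}\psi\,\vartheta\,(0,\varpi',-i\varpi)\bigr\}+\cO(\lambda^{-1/4}),\\
X_ju&=\lambda^{1/2}\,{\rm Re}\,\bigl\{e^{i\lambda z}(\mathsf f_j\psi'+i\mathsf g_j\sigma\psi)\,\vartheta\,(0,\varpi',-i\varpi)\bigr\}+\cO(\lambda^{1/4}).
\end{align*}
The phase $\lambda z$ oscillates rapidly on the support of $\vartheta$. Averaging over it, we find that $\|u\|\asymp\lambda^{-9/8}$ and that the left-hand side of \eqref{neg}, divided by $\lambda\|u\|^2$, tends to
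\begin{equation}\label{limit}
\frac{\sum_j\int|\mathsf f_j\psi'+i\mathsf g_j\sigma\psi|^2\,{\rm d}\sigma}{\int|\psi|^2\,{\rm d}\sigma}
+a(y_0)\,\frac{\varpi(0)^2}{\int_0^\infty(\varpi^2+\varpi'^2)}.
\end{equation}

For $\psi=\exp(-(\mu+i\mathsf b)\sigma^2/2)$ with $\mu>0$, the first quotient equals
\[
\frac{\mu^2|\mathsf f|^2+|\mathsf g^\perp|^2}{2\mu}.
\]
The infimum of this expression over $\mu$ is $|\mathsf f||\mathsf g^\perp|=\kappa(y_0)$. For $\varpi(r)=e^{-r}$ the second quotient equals $1$. Since $a(y_0)+\kappa(y_0)<0$, a suitable $\mu$ and compactly supported approximations of these two profiles make \eqref{limit} negative.
\end{proof}

\subsection{Compatible perturbations of the data}

\begin{lemma}\label{lpert}
Let $\dd$ and $c$ be as above, and let $k\geq4$ and $\varepsilon>0$. There are data $\tilde\dd_\lambda\in\cD^k(\varrho,X)$ with $\|\tilde\dd_\lambda-\dd\|_k\to0$ as $\lambda\to\infty$ such that, for large $\lambda$, the initial values of \eqref{Wdiff} satisfy
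\[
Y^{1/2}\asymp\lambda^{-k-1-\varepsilon},\qquad E\leq0,\qquad K\geq\tfrac12c\lambda^{1/2}Y.
\]
\end{lemma}

\begin{proof}
Let $A=\lambda^{-k-1-\varepsilon}/\|u\|$, so that $A=O(\lambda^{-3})$. Start from the pair
\[
\eta_0+Au,\qquad v_0+c\lambda^{1/2}Au.
\]
Since $D\cdot u=0$, the Jacobian, and hence $h$, changes by $\cO(A^2\lambda^2)$. By Lemma \ref{ltest},
\begin{equation}\label{size}
\delta\eta=\cO(A),\qquad\delta U=\cO(A\lambda^{1/2}).
\end{equation}

The original data are compatible, and $\nabla\delta U$ is bounded. Therefore \eqref{size} and the weight bound in \eqref{jets} give $\cC_l=\cO(A\lambda^{l+1/2})$ for the perturbed data. For $l=0$ this follows from $\cC_0=\varrho(1/\rho-1/\bar\rho)$.

We now make the corrections \eqref{layer} successively for $l=0,\dots,k-1$, with $g_l=-\cC_l/b_l$ and $\epsilon_l=1/(R\lambda)$. Here $R\geq1$ will be a large constant. If $g_l=\cO(A\lambda^{l+1/2})$, the correction is $\cO(A\lambda^{-1/2})$ for $\eta_0$ and $\cO(A\lambda^{1/2})$ for $v_0$. It thus preserves \eqref{size}. By induction, $g_l=\cO(A\lambda^{l+1/2})$ for all $l\leq k-1$. The functions $g_l$ do not depend on $R$, since they depend only on jets at $\Gamma$.

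For large $\lambda$ we obtain data $\tilde\dd_\lambda\in\cD^k(\varrho,X)$ with
\[
\|\tilde\dd_\lambda-\dd\|_k\leq C_R\,A\lambda^{k+1}\lambda^{-9/8}=O(\lambda^{-\varepsilon}).
\]

Let $\eta^{\rm c}$ and $v^{\rm c}$ be the sums of the corrections. We have $\eta^{\rm c}=0$ on $\Gamma$, and
\[
\lambda|\eta^{\rm c}|+|\nabla\eta^{\rm c}|+|v^{\rm c}|\leq CA\lambda^{1/2}
\]
with $C$ independent of $R$. These functions are supported in the part of a box $B_\lambda$ where $d\leq C/(R\lambda)$. Consequently $\|w-Au\|=o(A\|u\|)$, $w=Au$ on $\Gamma$, and
\[
\|V-c\lambda^{1/2}Au\|+\|G-AXu\|+\|H\|\leq\bigl(CR^{-1/2}+o(1)\bigr)\lambda^{1/2}A\|u\|.
\]
Combining this with \eqref{neg}, we get
\[
E\leq\bigl(-c^2+CR^{-1/2}+o(1)\bigr)\lambda Y,\qquad
K\geq\bigl(c-CR^{-1/2}+o(1)\bigr)\lambda^{1/2}Y.
\]
It remains to fix $R$ large.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

The rank of $F=(\nabla\eta_0)X$ at a point is determined by the material. At each point of $\Gamma$ where it is at most one, $a+\kappa$ depends continuously on $\dd\in\cD^k(\varrho,X)$. Hence $\mathcal U$ is open.

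Let $\dd\in\cD^k(\varrho,X)$ satisfy $a(y_0)+\kappa(y_0)=0$. By Lemma \ref{lapp}, it is the limit of data $\dd^N\in\cD^\infty$ with the same material. Subtract $\epsilon_Nd^2\chi_0\,n(y_0)$ from $\eta_0^N$, where $n(y_0)$ is the normal for $\dd$ and $\chi_0$ is a cut-off supported in the collar and equal to $1$ near $\Gamma$. This does not change $\nabla\eta_0^N$ on $\Gamma$, so it preserves $\cC_0=0$ and $\kappa$. By $\rho J=\varrho$, it decreases $a(y_0)$ by $(2\beta^{-1}|Dd|^2+o(1))\epsilon_N$. If $\epsilon_N>0$ tends to zero slowly enough, then $a(y_0)+\kappa(y_0)<0$ for the new data. Lemma \ref{lapp} restores compatibility without changing $a$ and $\kappa$. So $\dd$ lies in the closure of $\mathcal U$.

For $M\in\mathbb{N}$, let $S_M$ be the set of data in $\mathcal U$ that have a solution of class $m$ on $[0,1/M]$ with $\nt U\nt_m\leq M$. It suffices to show that each $S_M$ is nowhere dense. Suppose that $S_M$ is dense in a non-empty open set $\mathcal V\subset\mathcal U$. After shrinking $\mathcal V$ and taking $T\leq1/M$ small, the corresponding solutions keep $(\nabla\eta,\rho)$ in one compact subset of $GL^+(3)\times I$ on $[0,T]$. Passing to limits as in Section \ref{s8}, we see that all data in $\mathcal V$ have solutions on $[0,T]$ with these same bounds.

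By Lemma \ref{lapp} we can choose $\dd\in\mathcal V\cap\cD^\infty$. Since $k+1<3m/2$, there is $\varepsilon\in(0,1/2)$ with
\[
(k+1+\varepsilon)/m\leq3/2-2\varepsilon .
\]
For large $\lambda$, the data $\tilde\dd_\lambda$ of Lemma \ref{lpert} belong to $\mathcal V$. Apply Lemma \ref{lgrow} to solutions with the data $\dd$ and $\tilde\dd_\lambda$, with
\[
\tau=\tfrac12c\lambda^{1/2},\qquad\Lambda=O(\lambda^{3/2-2\varepsilon}),\qquad t=\lambda^{-1/2+\varepsilon}.
\]
This is permitted for large $\lambda$, because $t\leq T$ and
\[
t(\Lambda/\tau+\sqrt\Lambda)=O(\lambda^{1/2-\varepsilon}+\lambda^{1/4})=o(\tau).
\]
We obtain
\[
\|\tilde\eta(t)-\eta(t)\|^2\geq C^{-1}\lambda^{-2(k+1+\varepsilon)}\exp(c\lambda^\varepsilon/4)\to\infty .
\]
This contradicts the uniform bound on the solutions, and Theorem \ref{t2} is proved.

\section{Open problems}
\label{s10}

Corollary \ref{c1} determines, for smooth materials, the data near which the problem is well-posed in $H^m$, $m\geq4$. Some finer questions are not settled here.

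Theorem \ref{t2} allows the data to be smoother than the solution, but only in the range $k<\frac32m-1$. We do not know whether non-existence persists for every $k$, or for $C^\infty$ data. The restriction comes from the interpolation bound for $|w|_\Gamma$ in Lemma \ref{lgrow}.

In Theorem \ref{t1} we have proved continuous dependence in $H^s$ for $s<m$, but not in $H^m$ itself. We have also assumed that the initial surface is half a derivative smoother than the other data. It would be of interest to remove these restrictions and to lower the regularity below $m=4$, since condition \eqref{S} involves only first derivatives of $p$ and $F$.

\end{document}
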